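\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\frakg}{\mathfrak g}
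\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PC}{\operatorname{PC}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{Pseudocharacters of reductive groups and the embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the residual representations at which V.~Lafforgue's pseudocharacters always come from representations, for every split connected reductive group $G$ and in every characteristic. If the residual centralizer is linearly reductive, then every deformation of the pseudocharacter comes from a representation over a larger ring, and the scheme of pseudocharacters agrees locally with the GIT quotient. In every other case, we show that free groups of rank at least three admit an Artinian deformation that comes from no such representation. We also extend the generalized matrix algebras and reducibility ideals of Bella\"iche and Chenevier to all $G$. The negative result follows from a general obstruction to the splitting of rings of invariants, which also applies to local Galois groups.
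\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a split connected reductive group and let $\rho\colon\Gamma\to G(A)$ be a representation of a group $\Gamma$. The values of the conjugation invariant functions on $G^m$ at the tuples $(\rho(\gamma_1),\dots,\rho(\gamma_m))$ form the \emph{$G$-pseudocharacter} $\Theta_\rho$. Lafforgue \cite{Laf} axiomatized such data. Over an algebraically closed field, each pseudocharacter comes from a completely reducible representation, which is unique up to conjugation (see \cite[Theorem 4.5]{BHKT}). In arithmetic, however, $A$ is usually a Hecke algebra or one of its quotients, and it has nilpotents and torsion. A pseudocharacter is then much easier to use if it comes from a representation over a ring containing $A$. We call such a pseudocharacter \emph{realizable}. To decide when this happens is the \emph{embedding problem}.

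For $\GL_d$, Procesi \cite{Pro87} proved realizability in characteristic zero. Bella\"iche and Chenevier \cite{BC} treated residually multiplicity free pseudocharacters over Henselian local rings, by means of generalized matrix algebras (GMAs). Chenevier \cite{Che} and Wang-Erickson \cite{WE} removed the restriction on the residue characteristic. Moakher and Quast \cite{MQ} developed both theories for $\Sp_{2d}$ over $\bbZ[\frac12]$. They work with symplectic determinant laws, in part because Cayley--Hamilton algebras and GMAs were not available for Lafforgue's pseudocharacters. For general $G$, the known cases are characteristic zero \cite{EM}, and irreducible residual representations with trivial centralizer in the adjoint group, in very good characteristic \cite[\S4]{BHKT}. In the other direction, Luo \cite{Luo} found a determinant law of a finite group that is not realizable.

In this paper we find the exact residual condition for realizability. It is the same for all groups and all primes.

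\begin{definition*}[Definition \ref{deftame}]
A $G$-completely reducible representation $\rhobar\colon\Gamma\to G(k)$ over an algebraically closed field is \emph{tame} if its scheme-theoretic centralizer in $G_k$ is linearly reductive.
\end{definition*}

Tameness is automatic in characteristic zero. For $\GL_d$ in characteristic $p$, it means that $\rhobar$ is multiplicity free. Every $G$-irreducible representation is tame, even in bad characteristic (Lemma \ref{irreducible}). Our main result is the following dichotomy.

\begin{maintheorem}[Theorem \ref{comparison}, Theorem \ref{nonrealizable}]\label{mainA}
Let $k$ be an algebraically closed field and let $\rhobar\colon\Gamma\to G(k)$ be $G$-completely reducible.
\begin{enumerate}
\item If $\rhobar$ is tame, then every deformation of $\Theta_{\rhobar}$ to a local ring $A$ comes from a representation over an $A$-algebra $B$ such that $A\to B$ is universally injective.
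\item If $\rhobar$ is not tame and $\Gamma$ is free of finite rank at least $3$, then $\Theta_{\rhobar}$ has a deformation to an Artinian local $k$-algebra that is not realizable.
\end{enumerate}
\end{maintheorem}

Thus the multiplicity free hypothesis of Bella\"iche and Chenevier cannot be weakened, however large $p$ is. The bound on the rank is sharp. The same failure occurs for Galois groups: Corollary \ref{galois} proves it for every residual determinant of a $p$-adic field $F$ with a repeated constituent, apart from the case $d=2$, $F=\bbQ_p$.

Part (1) is deduced from a comparison of moduli spaces. Let $\Rep^\square_\Gamma=\Hom(\Gamma,G)$, let $\PC_\Gamma$ be the scheme of pseudocharacters, and let
$$\nu\colon \Rep^\square_\Gamma\git G\longrightarrow\PC_\Gamma$$
be the natural map. For finitely generated $\Gamma$, it is known to be an adequate homeomorphism \cite{EM}.

\begin{maintheorem}[Theorem \ref{comparison}, Corollary \ref{open}]\label{mainB}
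Over the local ring of any tame point of $\PC_\Gamma$, the map $\nu$ is an isomorphism, and the GIT quotient commutes with arbitrary base change. If $\Gamma$ is finitely generated, then $\nu$ is an isomorphism over an open set containing all tame points.
\end{maintheorem}

By Theorem \ref{mainA}(2), the base change property fails at every other point when $\Gamma$ is free of finite rank at least $3$. We do not determine at which of the other points $\nu$ itself can fail to be an isomorphism.

Theorem \ref{mainB} attaches Cayley--Hamilton algebras to tame pseudocharacters (Corollary \ref{CH}). When the centralizer is diagonalizable, these algebras are GMAs, and the tools of \cite[\S1]{BC} become available for $G$.

\begin{maintheorem}[Theorem \ref{GMA}, Proposition \ref{ext}, Proposition \ref{reducibility}]\label{mainC}
Let $\Gamma$ be finitely generated and let $\Theta$ be a deformation of $\Theta_{\rhobar}$ to a complete Noetherian local ring $A$. Suppose that the centralizer $Z$ of the completely reducible representation $\rhobar$ is diagonalizable, with character group $\Lambda$.
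\begin{enumerate}
\item The stack of representations with pseudocharacter $\Theta$ is $[\Spec C/Z]$, for a graded algebra $C=\bigoplus_{\chi\in\Lambda}C_\chi$ with $C_0=A$.
\item If $Z$ is smooth, the minimal generators of $C$ of weight $\chi\ne0$ are dual to $H^1(\Gamma,\frakg)_\chi$.
\item If $\rhobar$ takes values in a Levi subgroup $L=Z_G(T_0)$, then the locus on which $\Theta$ comes from $L$ is cut out by the ideal $\sum_{\chi|_{T_0}\ne0}C_\chi C_{-\chi}$ of $A$.
\end{enumerate}
\end{maintheorem}

The positive results rest on a theorem of Alper, Hall and Rydh \cite{AHR} on exactness of invariants, and the proof of Theorem \ref{mainC} adapts their method of lifting from a residual gerbe. The main new ingredient is the following theorem in invariant theory, from which we deduce Theorem \ref{mainA}(2).

\begin{maintheorem}[Theorem \ref{splitting}]\label{mainD}
Let a reductive group $H$ act on a normal affine variety $X$ over an algebraically closed field $k$. Suppose that $X\to X\git H$ is an $H$-torsor over an open set whose preimage has complement of codimension at least $2$. If $k[X]^H$ is a direct summand of $k[X]$ as a $k[X]^H$-module, then the stabilizer of every closed orbit is linearly reductive.
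\end{maintheorem}

For the standard actions of the classical groups, the cases in which the invariants form a direct summand were determined by Hochster, Jeffries, Pandey and Singh \cite{HJPS}, through the local cohomology of each nullcone. Our argument needs no information on the nullcone, and so applies uniformly to all groups and all closed orbits.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{secpc} recalls pseudocharacters and introduces tame points. Section \ref{secgit} proves Theorem \ref{mainB} and Theorem \ref{mainA}(1). Section \ref{secobs} proves Theorem \ref{mainD} and Theorem \ref{mainA}(2), and does not depend on Section \ref{secgit}. Theorem \ref{mainC} is proved in Section \ref{secgma}.

\medskip
\noindent\textbf{Notation.} Coefficient rings are commutative.
\begin{enumerate}
\item $G$ is a split connected reductive group scheme over $\bbZ$, with split maximal torus $T$ and center $Z(G)$. Over a field $k$, we write $\frakg=\Lie G_k$.
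\item Centralizers, stabilizers and invariants are scheme-theoretic. Taking invariants commutes with flat base change and with filtered colimits.
\item $F_I$ is the free group on a set $I$. We put $\calO_I=\bbZ[G^I]$ and $R_I=\calO_I^G$, where $G$ acts by simultaneous conjugation. We replace the index $I$ by $m$ when $I=\{1,\dots,m\}$.
\item Character groups are written additively.
\end{enumerate}

\section{Pseudocharacters and moduli of representations}\label{secpc}

\subsection{Pseudocharacters}
We use the following form of Lafforgue's definition (see \cite[\S2]{Quast}).

\begin{definition}
A \emph{$G$-pseudocharacter} $\Theta$ of $\Gamma$ over $A$ assigns to each homomorphism $F_m\to\Gamma$ a ring homomorphism $R_m\to A$, compatibly with all homomorphisms $F_n\to F_m$.
\end{definition}

Pseudocharacters are therefore represented by $\PC_\Gamma=\Spec R_\Gamma$, where $R_\Gamma$ is the colimit of the rings $R_m$ over all homomorphisms $F_m\to\Gamma$. In particular $R_{F_m}=R_m$. Write $\Rep^\square_\Gamma=\Spec\calO_\Gamma$. The pseudocharacter of the universal representation gives the map $R_\Gamma\to\calO_\Gamma^G$ that defines $\nu$. For $\Theta\in\PC_\Gamma(A)$, put
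$$B_\Theta=\calO_\Gamma\otimes_{R_\Gamma}A.$$
This $A$-algebra classifies the representations with pseudocharacter $\Theta$. Hence
\begin{equation}\label{realizable}
\Theta\text{ is realizable}\quad\Longleftrightarrow\quad A\to B_\Theta\text{ is injective}.
\end{equation}

\begin{lemma}\label{presentation}
Let $\Gamma=F_I/N$, and let $\mathfrak e\subset\bbZ[G]$ be the ideal of the identity. There is an exact sequence of $G$-equivariant $\calO_I$-modules
\begin{equation}\label{presseq}
\bigoplus_{w\in N}\calO_I\otimes\mathfrak e\xrightarrow{\ \delta\ }\calO_I\longrightarrow\calO_\Gamma\longrightarrow0,
\end{equation}
where $\delta$ sends a function $f(x,y)$ in the summand $w$ to $f(x,w(x))$. The map $R_I\to R_\Gamma$ is surjective, and it kills the image $\fraka\subseteq R_I$ of the invariants under $\delta$.
\end{lemma}

\begin{proof}
The image of the summand $w$ is the ideal of the subscheme $w(x)=1$, which gives \eqref{presseq}. Every homomorphism $F_m\to\Gamma$ lifts to $F_{I_0}$ for a finite set $I_0\subseteq I$, so $R_I\to R_\Gamma$ is surjective. Let $\gamma_i\in\Gamma$ be the generators, and let $f\in(\calO_I\otimes\mathfrak e)^G$. For $w\in N$, both $f(x,w(x))$ and $f(x,1)$ map to the value of the universal pseudocharacter on $f$ at the tuple $((\gamma_i),1)$. This value is zero, because $f(x,1)=0$.
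\end{proof}

We recall three standard facts.
\begin{itemize}
\item The ring $R_m$ is finitely generated. If $M$ is a finitely generated equivariant $\calO_m$-module, then $M^G$ is finite over $R_m$ \cite{Ses}.
\item For every field $k$, we have $R_m\otimes k=k[G^m]^G$, since $\calO_m$ has a good filtration \cite[II.4.20, II.4.21, Appendix B]{Jan}.
\item Over an algebraically closed field, a tuple in $G^m$ has a closed orbit if and only if it generates a $G$-completely reducible subgroup. It is stable for $G/Z(G)$ if and only if it lies in no proper parabolic subgroup (\cite[\S16]{Ric}, \cite[\S3]{BMR}).
\end{itemize}

\subsection{Tame points}
An affine algebraic group over a field is \emph{linearly reductive} if taking invariants is exact on its representations. In characteristic $p$, Nagata's theorem says that this holds if and only if the identity component is of multiplicative type and the component group has order prime to $p$ \cite[IV, \S3]{DG}.

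\begin{definition}\label{deftame}
A $G$-completely reducible representation over an algebraically closed field is \emph{tame} if its centralizer is linearly reductive. A point $\frakp\in\PC_\Gamma$ is \emph{tame} if the associated $G$-completely reducible representation over $\overline{\kappa(\frakp)}$ is tame. A pseudocharacter over $A$ is \emph{tame} if it sends all closed points of $\Spec A$ to tame points.
\end{definition}

All points of characteristic zero are tame, by Matsushima's criterion.

\begin{example}
Let $k$ have characteristic $p$. For $G=\GL_d$, the centralizer of a semisimple representation is $\prod\GL_{m_i}$, where the $m_i$ are the multiplicities. So tame means multiplicity free.

For $G=\Sp_{2d}$ and $p$ odd, the centralizer is $\prod\mathrm O_{a_i}\times\prod\Sp_{2b_j}\times\prod\GL_{c_l}$. The three kinds of factors correspond to symplectic constituents, orthogonal constituents, and pairs of dual constituents that are not self-dual. The representation is tame if and only if all $a_i\le2$, all $b_j=0$ and all $c_l\le1$. In particular, a symplectic constituent may occur twice.
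\end{example}

\begin{lemma}\label{irreducible}
If $\rhobar(\Gamma)$ lies in no proper parabolic subgroup of $G_k$, then $\rhobar$ is tame.
\end{lemma}

\begin{proof}
We may assume that $k$ has characteristic $p$. Let $Z$ be the centralizer. Suppose that $Z(k)$ contains a unipotent element other than $1$, or that $\Lie Z$ contains a nonzero nilpotent element. Such an element is contracted to $1$, respectively to $0$, by a cocharacter of $G$. By Kempf's theorem \cite{Kempf}, its stabilizer in $G(k)$ lies in a proper parabolic subgroup. This stabilizer contains $\rhobar(\Gamma)$, a contradiction.

By Jordan decomposition, $\pi_0(Z)$ therefore has order prime to $p$. Moreover $Z$ has no subgroup isomorphic to $\alpha_p$, so $Z^0$ is of multiplicative type \cite[IV, \S3]{DG}.
\end{proof}

\section{Comparison with the GIT quotient}\label{secgit}

The quotient of an affine scheme by $G$ has its GIT quotient as an adequate moduli space \cite[Theorem 9.1.4]{Alp}. Alper, Hall and Rydh prove that an adequate moduli space of finite presentation with affine diagonal is good when the closed points of the stack have linearly reductive stabilizers. We need the following case.

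\begin{theorem}[\cite{AHR}]\label{AHR}
Let $R$ be a Noetherian local ring, and let $S$ be a finitely generated $R$-algebra with an action of $G$ such that $S^G=R$. Suppose that the closed orbit in the geometric closed fiber of $\Spec S\to\Spec R$ has linearly reductive stabilizer. Then $M\mapsto M^G$ is exact on equivariant $S$-modules.
\end{theorem}

The following consequence holds with no finiteness assumption on $\Gamma$.

\begin{lemma}\label{exact}
Let $\Gamma=F_I/N$, let $\frakp\in\PC_\Gamma$ be tame, and let $\frakq$ be its preimage in $R_I$. Then $M\mapsto(M^G)_\frakq$ is exact on equivariant $\calO_I$-modules.
\end{lemma}

\begin{proof}
Let $\rhobar$ be the representation over $k=\overline{\kappa(\frakp)}$ attached to $\frakp$, and embed $G_k$ in $\GL_n$. Choose a finite set $I_0\subseteq I$ such that the tuple $x=(\rhobar(\gamma_i))_{i\in I_0}$ generates the same subalgebra of $M_n(k)$ as $\rhobar(\Gamma)$. Then $x$ and $\rhobar$ have the same centralizer.

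A parabolic subgroup of $G_k$ and any of its Levi subgroups are defined by a cocharacter. They are therefore intersections of $G$ with subalgebras of $M_n(k)$, and they contain $x$ if and only if they contain $\rhobar(\Gamma)$. So $x$ generates a $G$-completely reducible subgroup, and its orbit is closed. Theorem \ref{AHR} now applies to the localization of $\calO_{I_0}$ at the prime $\frakq\cap R_{I_0}$ of $R_{I_0}$. Localizing further at $\frakq$ gives the lemma.
\end{proof}

\begin{theorem}\label{comparison}
Let $\Theta$ be a tame pseudocharacter of $\Gamma$ over a ring $A$. Then:
\begin{enumerate}
\item The functor $M\mapsto M^G$ is exact on equivariant $B_\Theta$-modules.
\item For every $A$-module $Q$, the map $Q\to(B_\Theta\otimes_AQ)^G$ is bijective.
\end{enumerate}
In particular $B_\Theta^G=A$, the map $A\to B_\Theta$ is universally injective, and $\Theta$ is realizable.
\end{theorem}

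\begin{proof}
Both assertions can be checked at the maximal ideals of $A$. So we may assume that $A$ is an algebra over $(R_\Gamma)_\frakp$ for a tame point $\frakp$. Choose a presentation $\Gamma=F_I/N$. Then (1) follows from Lemma \ref{exact}.

Applying the same lemma to \eqref{presseq} shows that the composite
$$(R_I/\fraka)_\frakq\longrightarrow(R_\Gamma)_\frakp\longrightarrow(\calO_\Gamma^G)_\frakp$$
is bijective. The first map is defined and surjective by Lemma \ref{presentation}. Hence both maps are bijective.

Now consider the map $Q\to(\calO_\Gamma\otimes_{R_\Gamma}Q)^G$ for $(R_\Gamma)_\frakp$-modules $Q$. We have just shown that it is bijective for $Q=(R_\Gamma)_\frakp$. Both sides are right exact in $Q$ and commute with direct sums, so it is bijective for all $Q$. For an $A$-module $Q$ this is (2). Realizability follows from \eqref{realizable}.
\end{proof}

\begin{corollary}\label{open}
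If $\Gamma$ is finitely generated, then $\nu$ is an isomorphism over an open subset of $\PC_\Gamma$ that contains all tame points.
\end{corollary}

\begin{proof}
The kernel and cokernel of $R_\Gamma\to\calO_\Gamma^G$ are finite modules over the Noetherian ring $R_\Gamma$. By Theorem \ref{comparison}, their supports contain no tame point.
\end{proof}

\begin{corollary}\label{CH}
Let $\Theta$ be a tame pseudocharacter over $A$, and let $V$ be a representation of $G$ on a finite free $\bbZ$-module. The formation of the $A$-algebra
$$E_\Theta(V)=(B_\Theta\otimes\End V)^G$$
commutes with arbitrary base change. This algebra contains the image of $\Gamma$ under the universal representation, and $\det$ restricts to an $A$-valued Cayley--Hamilton determinant law on it.
\end{corollary}

\begin{proof}
The functor $Q\mapsto(B_\Theta\otimes_AQ\otimes\End V)^G$ on $A$-modules is right exact and commutes with direct sums. It is therefore $E_\Theta(V)\otimes_A-$. Evaluation at $\gamma\in\Gamma$ is an equivariant map $\Spec B_\Theta\to\End V$, so it lies in $E_\Theta(V)$. For every $A$-algebra $A'$, the determinant sends $E_\Theta(V)\otimes_AA'$ into $(B_\Theta\otimes_AA')^G=A'$. The Cayley--Hamilton identity is inherited from matrices.
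\end{proof}

\section{The obstruction at non-tame points}\label{secobs}

\subsection{Direct summands and stabilizers}
A retraction onto a ring of invariants has no reason to be equivariant. The point of the next proof is that duality nevertheless turns it into an equivariant function, which can be evaluated at a point with nontrivial stabilizer. The duality of modules of covariants for actions that are free in codimension one is standard (see \cite[\S4]{SVdB}).

\begin{theorem}\label{splitting}
Let $H$ be a smooth affine algebraic group over a field $k$. Let $R$ be a $k$-algebra, and let $H$ act over $R$ on an affine $R$-scheme $X=\Spec S$. Suppose that there is an open set $U\subseteq\Spec R$ such that:
\begin{enumerate}
\item $X_U\to U$ is an $H$-torsor;
\item the restriction map $S\to H^0(X_U,\calO_X)$ is bijective.
\end{enumerate}
Suppose also that $R\to S$ has an $R$-linear retraction. Then for every $x\in X(k)$ such that $H/H_x$ is affine, the stabilizer $H_x$ is linearly reductive.
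\end{theorem}

\begin{proof}
Let $\varphi\colon S\to R$ be a retraction, and let $\epsilon\colon W\to k$ be a surjection from a finite-dimensional $H$-module onto the trivial module. We first construct a vector in $W^{H_x}$ on which $\epsilon$ takes the value $1$.

Choose any $w\in W$ with $\epsilon(w)=1$. Consider the $R$-module
$$M=\Hom_H(W,S)=(S\otimes W^*)^H$$
and the $R$-linear form
$$\ell\colon M\longrightarrow R,\qquad\ell(u)=\varphi(u(w)).$$
We regard $\epsilon$ as an element of $M$. Then $\ell(\epsilon)=\varphi(1)=1$.

Let $\calW$ be the vector bundle on $U$ associated with $W$ and the torsor $X_U$. By descent, the quasi-coherent sheaf defined by $M$ restricts to $\calW^\vee$ on $U$. So $\ell$ restricts to a section of $\calW$, that is, to an equivariant map
$$c\colon X_U\longrightarrow W\qquad\text{with}\quad\epsilon\circ c=1.$$
By (2), the map $c$ extends to $X$, and the extension is still equivariant and satisfies $\epsilon\circ c=1$. The vector $c(x)$ is fixed by $H_x$, and $\epsilon(c(x))=1$, as required.

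The regular representation $k[H]$ is the filtered union of its finite-dimensional submodules $P$ that contain the constants. Apply the construction to the map $P^*\to k$ dual to the inclusion $k\to P$. It shows that this inclusion splits over $H_x$. Let $V$ be any $H_x$-module. Then $H^1(H_x,V)\to H^1(H_x,V\otimes P)$ is injective for each $P$. Passing to the colimit, we get an injection
$$H^1(H_x,V)\hookrightarrow H^1(H_x,V\otimes k[H]).$$
The target is the first cohomology group of the quasi-coherent sheaf on $H/H_x$ associated with $V$ \cite[I.4.10, I.5.12]{Jan}. It vanishes since $H/H_x$ is affine. So $H^1(H_x,V)=0$ for all $V$, and $H_x$ is linearly reductive.
\end{proof}

Theorem \ref{mainD} is a special case: normality gives (2), and closed orbits are affine.

\begin{example}
Let $H\subseteq\SL(V)$ be any nontrivial connected semisimple group in characteristic $p$, and let $n=\dim V$. The quotient map of $X=V^{n+1}$ is a torsor where some maximal minor is nonzero, and the complement of this locus has codimension $2$. The origin has stabilizer $H$. Hence $k[V^{n+1}]^H$ is never a direct summand of $k[V^{n+1}]$.
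\end{example}

The absence of a retraction can be detected on an Artinian ring.

\begin{lemma}\label{artinian}
Let $(R,\frakm)$ be a complete Noetherian local ring, and let $S$ be an $R$-algebra such that $R\to S$ has no $R$-linear retraction. Then there is a local $R$-algebra $A$ of finite length, with residue field $R/\frakm$, such that $A\to S\otimes_RA$ is not injective.
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $R/\frakm$. Since $\Hom_R(E,E)=R$, the Matlis dual of $E\to S\otimes_RE$ is the map $\Hom_R(S,R)\to R$ given by evaluation at $1$. This map is not surjective, so $E\to S\otimes_RE$ is not injective. The module $E$ is the filtered union of its submodules of finite length. Hence $Q\to S\otimes_RQ$ is not injective for one such submodule $Q$. Choose $j$ with $\frakm^jQ=0$, and take $A=R/\frakm^j\oplus Q$ with $Q^2=0$.
\end{proof}

\subsection{Free groups}
Let $k$ be algebraically closed and put $H=G_k/Z(G_k)$. Let $X_m^\circ\subseteq G_k^m$ be the set of points that are stable for $H$ and have trivial stabilizer in $H$.

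\begin{proposition}\label{goodlocus}
The set $X_m^\circ$ is the preimage of an open subset of $G_k^m\git H$, over which it is an $H$-torsor. If $m\ge3$, its complement has codimension at least $2$.
\end{proposition}

\begin{proof}
The stable locus is open and saturated, and $H$ acts properly on it with a geometric quotient. The stabilizer group scheme is finite there, so it is trivial on an open invariant subset. On this subset the action is free, and the quotient map is a torsor \cite[Proposition 0.9]{MFK}.

We next show that $X_2^\circ$ is not empty. We may enlarge $k$, and so assume that some $t\in T(k)$ generates a dense subgroup of $T$. The centralizer of $t$ is then $T$, and only finitely many parabolic subgroups contain $t$. Choose $g=u^-t'u$ in the big cell such that $g$ lies in none of the proper ones, and such that the coordinates of $u$ at all simple roots are nonzero. The pair $(t,g)$ is stable. Conjugation by $T$ preserves the decomposition of the big cell, so the centralizer of $g$ in $T$ lies in the intersection of the kernels of the simple roots. This intersection is $Z(G_k)$. Hence $(t,g)\in X_2^\circ$.

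A tuple lies in $X_m^\circ$ as soon as some pair of its coordinates lies in $X_2^\circ$. Suppose that the complement of $X_m^\circ$ contains a prime divisor $D$. For each pair $i<j$, the image of $D$ under the projection $p_{ij}\colon G_k^m\to G_k^2$ is not dense. So $D$ is the full preimage of $\overline{p_{ij}(D)}$, and it is stable under arbitrary changes of any coordinate other than $i$ and $j$. If $m\ge3$, every coordinate is omitted by some pair. Then $D=G_k^m$, which is absurd.
\end{proof}

\begin{theorem}\label{nonrealizable}
Let $m\ge3$, and let $\rhobar\colon F_m\to G(k)$ be $G$-completely reducible and not tame. Then $\Theta_{\rhobar}$ has a deformation to an Artinian local $k$-algebra that is not realizable.
\end{theorem}

\begin{proof}
Let $x\in G^m(k)$ be the point defined by $\rhobar$. Let $R$ be the completed local ring of $R_m\otimes k=k[G^m]^H$ at the image of $x$, and put $S=\calO_m\otimes_{R_m}R$. The variety $G_k^m$ is smooth, so by Proposition \ref{goodlocus} it satisfies conditions (1) and (2) of Theorem \ref{splitting} over $R_m\otimes k$. Both conditions are preserved by the flat base change to $R$.

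The orbit of $x$ is closed, so $H/H_x$ is affine. The centralizer of $\rhobar$ is an extension of $H_x$ by the linearly reductive group $Z(G_k)$. Since $\rhobar$ is not tame, $H_x$ is not linearly reductive. By Theorem \ref{splitting}, the map $R\to S$ has no retraction.

Let $A$ be given by Lemma \ref{artinian}, and let $\Theta$ be the pseudocharacter $R_m\to R\to A$. It deforms $\Theta_{\rhobar}$, and $B_\Theta=S\otimes_RA$. By \eqref{realizable}, it is not realizable.
\end{proof}

\begin{remark}
The bound $m\ge3$ is sharp. The quotient map $\SL_2^2\to\mathbb A^3$ over $k$ is surjective with three-dimensional fibers, hence faithfully flat. So every $\SL_2$-pseudocharacter of $F_2$ over a $k$-algebra is realizable.
\end{remark}

\begin{remark}
Over $\bbZ[\frac12]$-algebras, $\Sp_{2d}$-pseudocharacters inject functorially into symplectic determinant laws \cite[\S8]{MQ}. Theorem \ref{nonrealizable} therefore also gives symplectic determinant laws that come from no symplectic representation over a larger ring, at every non-tame point in odd characteristic.
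\end{remark}

\subsection{Local Galois groups}
The same criterion applies to other groups whose representation spaces are sufficiently well behaved. Let $F/\bbQ_p$ be a finite extension with absolute Galois group $\Gamma_F$, and let $k$ now be a finite field of characteristic $p$.

\begin{corollary}\label{galois}
Let $\rhobar\colon\Gamma_F\to\GL_d(k)$ be a direct sum of continuous absolutely irreducible representations, two of which are isomorphic. Assume that $d\ge3$ or $F\ne\bbQ_p$. Then the determinant law of $\rhobar$ has a continuous deformation to a finite local $k$-algebra $A$ with the following property: it is not the determinant law of any representation $\Gamma_F\to\GL_d(B)$ with open kernel, for any ring $B\supseteq A$.
\end{corollary}

\begin{proof}
Let $R$ be the universal deformation ring of this determinant law among $k$-algebras, and let $E$ be the Cayley--Hamilton quotient of $R[[\Gamma_F]]$. The ring $R$ is complete Noetherian local. Let $X=\Spec S$ be the $R$-scheme of homomorphisms of Cayley--Hamilton algebras $E\to M_d$, and let $U\subseteq\Spec R$ be the absolutely irreducible locus. The algebra $E$ is Azumaya over $U$ \cite[Corollary 2.23]{Che}, so $X_U\to U$ is a $\PGL_d$-torsor.

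B\"ockle, Iyengar and Pa\v sk\=unas prove in \cite[\S3]{BIP} that $X$ is locally a complete intersection. They also prove that $X\smallsetminus X_U$ has codimension at least $[F:\bbQ_p]$ if $d=2$, and at least $1+[F:\bbQ_p]$ if $d\ge3$. So $X$ is Cohen--Macaulay, this codimension is at least $2$, and condition (2) of Theorem \ref{splitting} holds.

The stabilizer of $\rhobar\in X(k)$ in $\PGL_d$ is $(\prod\GL_{m_i})/\mathbb G_m$, with some $m_i\ge2$. It is reductive, so the quotient of $\PGL_d$ by it is affine, but it is not linearly reductive. By Theorem \ref{splitting} and Lemma \ref{artinian}, there is a finite local $R$-algebra $A$ such that $A\to S\otimes_RA$ is not injective. A representation with open kernel over an $A$-algebra $B$, with the induced determinant law, factors through $E$. It thus defines an $A$-algebra map $S\otimes_RA\to B$, and $A\to B$ cannot be injective.
\end{proof}

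\section{Pseudocharacters over complete local rings}\label{secgma}

In this section $\Gamma$ is finitely generated, and $(A,\frakm)$ is a complete Noetherian local ring with residue field $k$. We fix $\rhobar\colon\Gamma\to G(k)$ that is $G$-completely reducible over $\overline k$. We assume that its centralizer $Z$ is diagonalizable over $k$, with character group $\Lambda$. We write $Z_A$ for the diagonalizable $A$-group with the same character group.

Let $\Theta$ be a deformation of $\Theta_{\rhobar}$ to $A$. It is tame. Put $B=B_\Theta$ and $\calX=[\Spec B/G]$. Let $J\subset B$ be the ideal of the closed orbit $G_k/Z$ of $\rhobar$. It defines a closed substack $[\Spec k/Z]$ of $\calX$.

\subsection{Lifting from the closed orbit}

\begin{lemma}\label{lifting}
Let $M$ be a finitely generated equivariant $B$-module.
\begin{enumerate}
\item If $M=JM$, then $M=0$. In general, $\bigcap_nJ^nM=0$.
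\item The $A$-module $M^G$ is finite, and the submodules $(J^nM)^G$ define its $\frakm$-adic topology. In particular $M^G=\varprojlim(M/J^nM)^G$.
\item Let $Y$ be a smooth affine $B$-scheme with a compatible action of $G$. Then every equivariant section of $Y$ over $B/J$ lifts to an equivariant section over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be a $G$-stable ideal not contained in $J$. Since $G_k/Z$ is homogeneous, $K+J=B$. Theorem \ref{comparison} gives $K^G+\frakm=A$, so $K=B$. If $M=JM$, this applies to the zeroth Fitting ideal of $M$, and $M=0$. In general, $M'=\bigcap_nJ^nM$ is $G$-stable, because $\bbZ[G]$ is a free $\bbZ$-module. By the Artin--Rees lemma $M'=JM'$, so $M'=0$.

(2) Let $Q\subseteq M^G$ be an $A$-submodule. Applying Theorem \ref{comparison} to the surjection $B\otimes_AQ\to BQ$ gives $(BQ)^G=Q$. Since $M$ is Noetherian, so is $M^G$. The submodules $(J^nM)^G$ contain $\frakm^nM^G$ and have zero intersection. By Chevalley's lemma they define the $\frakm$-adic topology. The last assertion follows from completeness and the exactness of invariants.

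(3) The lifts of a section from $B/J^n$ to $B/J^{n+1}$ form a torsor under a quasi-coherent sheaf on $[\Spec k/Z]$. This torsor is trivial, as $Z$ is linearly reductive. We obtain compatible equivariant sections modulo all $J^n$. Embed $Y$ equivariantly as a closed subscheme of $V\times\Spec B$, with $V$ a representation of $G$ on a finite free $\bbZ$-module. By (2), our sections come from an element of $(B\otimes V)^G$. It satisfies the equations of $Y$ modulo all $J^n$, and hence exactly, by (1).
\end{proof}

\begin{lemma}\label{pic}
For each $\chi\in\Lambda$, there is a line bundle $\calL_\chi$ on $\calX$ whose fiber at $\rhobar$ is $\chi$. It is unique up to isomorphism.
\end{lemma}

\begin{proof}
The character $\chi$ occurs in $V_k$ for some representation $V$ of $G$ on a finite free $\bbZ$-module. Choose a $Z$-equivariant projector of $V_k$ onto a line of weight $\chi$. The scheme of idempotents in $\End V$ is smooth and affine. By Lemma \ref{lifting}(3), the projector lifts to an idempotent of $(B\otimes\End V)^G$. Its image is a vector bundle on $\calX$. It has rank one, since $H^0(\calX,\calO)=A$ is local and so $\calX$ is connected. For uniqueness, apply Lemma \ref{lifting}(3) to the scheme of isomorphisms between two such line bundles.
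\end{proof}

\subsection{Generalized matrix algebras}
The inclusion $Z\to G_k$ lifts to a homomorphism $\iota\colon Z_A\to G_A$, because the scheme of such homomorphisms is smooth \cite[XI, 4.2]{SGA3}. Every lift is a closed immersion \cite[IX, \S6]{SGA3}. We fix one.

\begin{theorem}\label{GMA}
There is a $Z_A$-stable closed subscheme $\Spec C\subseteq\Spec B$ through $\rhobar$ such that $G_A\times^{Z_A}\Spec C\to\Spec B$ is an isomorphism. Consequently $\calX=[\Spec C/Z_A]$, and
$$C=\bigoplus_{\chi\in\Lambda}C_\chi,\qquad C_\chi\cong H^0(\calX,\calL_\chi),\qquad C_0=A.$$
The ideal of $\rhobar$ in $C$ is $\frakn=JC=\frakm\oplus\bigoplus_{\chi\ne0}C_\chi$.
\end{theorem}

\begin{proof}
Write $\Lambda$ as a direct sum of cyclic groups with generators $\chi_i$. If $\chi_i$ has finite order $n_i$, Lemma \ref{lifting}(3) lifts the trivialization of $\calL_{\chi_i}^{\otimes n_i}$ on $[\Spec k/Z]$ to $\calX$. The line bundles $\calL_{\chi_i}$ and these trivializations define a $Z_A$-torsor $\calT\to\calX$. It extends the torsor $\Spec k\to[\Spec k/Z]$.

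We now have two $G$-torsors on $\calX$, namely $G_A\times^{Z_A}\calT$ and $\Spec B$. The orbit map of $\rhobar$ identifies them over $[\Spec k/Z]$. Their scheme of isomorphisms is smooth and affine over $\calX$, so the identification lifts, by Lemma \ref{lifting}(3). This makes $\calT$ a closed subscheme $\Spec C$ of $\Spec B$.

The grading is the decomposition into weights under $Z_A$, and $C_0=B^G=A$. The restriction of $\calT$ to $[\Spec k/Z]$ is the point $\rhobar$. So $C/JC$ is $k$, placed in weight zero, which gives the formula for $\frakn$.
\end{proof}

\begin{remark}
Let $V$ be as in Corollary \ref{CH}, with weight decomposition $V_A=\bigoplus V_\alpha$ under $Z_A$. Then
$$E_\Theta(V)=\bigoplus_{\alpha,\beta}\Hom_A(V_\beta,V_\alpha)\otimes_AC_{\alpha-\beta}$$
is a generalized matrix algebra, embedded in a matrix algebra over $C$. The single ring $C$ describes these algebras for all $V$ at once.
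\end{remark}

The modules $C_\chi$ are controlled by the cohomology of $\Gamma$, acting on $\frakg$ through $\rhobar$.

\begin{proposition}\label{ext}
Suppose that $Z$ is smooth. For each $\chi\ne0$, there is an isomorphism
$$\Hom_k\big(C_\chi/(\frakn^2)_\chi,\,k\big)\cong H^1(\Gamma,\frakg)_\chi.$$
Lifts of bases of the spaces $C_\chi/(\frakn^2)_\chi$, for $\chi\ne0$, generate $C$ as an $A$-algebra.
\end{proposition}

\begin{proof}
Let $\mathfrak t$ be the tangent space of $\Spec(B\otimes_Ak)$ at $\rhobar$. It is the kernel of the map from $Z^1(\Gamma,\frakg)$ to the tangent space of $\PC_\Gamma$. This map is $Z$-invariant, so $\mathfrak t$ contains all the nonzero weight spaces of $Z^1(\Gamma,\frakg)$.

Let $\mathfrak t'$ be the tangent space of $\Spec(C\otimes_Ak)$ at $\rhobar$. The action map from $G_k\times\Spec(C\otimes_Ak)$ to $\Spec(B\otimes_Ak)$ is a torsor under the smooth group $Z$, which fixes $\rhobar$. Hence $\mathfrak t=(\frakg/\Lie Z)\oplus\mathfrak t'$, where the first summand is the space of coboundaries. So $\mathfrak t'_\chi=H^1(\Gamma,\frakg)_\chi$ for $\chi\ne0$. Since $\frakm C_\chi\subseteq\frakn^2$, the space $\mathfrak t'_\chi$ is dual to $C_\chi/(\frakn^2)_\chi$.

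Let $C'$ be the graded $A$-subalgebra generated by the chosen lifts. Then $C=C'+\frakn^n$ for all $n$. Fix $\psi\in\Lambda$. By Lemma \ref{lifting}(2), the $A$-module $C_\psi$ is finite, and $(\frakn^n)_\psi\subseteq\frakm C_\psi$ for large $n$. Nakayama's lemma gives $C_\psi=C'_\psi$.
\end{proof}

\subsection{Reducibility ideals}
Let $T_0\subseteq T$ be a subtorus and let $L=Z_G(T_0)$. Suppose that $\rhobar(\Gamma)\subseteq L(k)$. Then $T_{0,k}\subseteq Z$, and $Z\subseteq L_k$ because $Z$ is commutative. As a representation into $L$, $\rhobar$ is again completely reducible \cite[\S3]{BMR}, with the same centralizer. So the results above apply to $L$ as well. We define
$$I_L=\sum_{\chi|_{T_0}\ne0}C_\chi C_{-\chi}\subseteq\frakm.$$
By Lemma \ref{pic}, this ideal does not depend on the choices made in the construction of $C$.

\begin{proposition}\label{reducibility}
Let $\frakb\subseteq\frakm$ be an ideal. Then $\Theta\bmod\frakb$ is induced by a deformation of the $L$-pseudocharacter of $\rhobar$ to $A/\frakb$ if and only if $I_L\subseteq\frakb$.
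\end{proposition}

\begin{proof}
Suppose that $I_L\subseteq\frakb$. We may choose $\iota$ with values in $L_A$. Its restriction to $T_0$ is then the given central inclusion, since any two lifts are conjugate in $L$ modulo each power of $\frakm$ \cite[IX, \S3]{SGA3}. Let $C''$ be the quotient of $C$ by the ideal generated by $\frakb$ and by all $C_\chi$ with $\chi|_{T_0}\ne0$. Its weight zero part is $A/(\frakb+I_L)=A/\frakb$.

The torus $T_0$ acts trivially on $\Spec C''$. So it centralizes the universal representation over $C''$, which therefore takes values in $L(C'')$. As $Z_A\subseteq L_A$, the $L$-pseudocharacter of this representation takes values in $(C'')^{Z_A}=A/\frakb$. It deforms that of $\rhobar$ and induces $\Theta\bmod\frakb$.

Conversely, let $\Theta_L$ be such a deformation, and let $B_L$ classify the $L$-valued representations with pseudocharacter $\Theta_L$. There is an $L$-equivariant $A$-algebra map $B\to B_L$. Let $\chi|_{T_0}\ne0$, and let $M$ be the pullback of $\calL_\chi$ to $B_L$. Since $T_0$ is central in $L$ and acts trivially on $B_L$, the submodule $M^{T_0}$ is an $L$-equivariant direct summand of $M$. Its fiber at $\rhobar$ is zero, so $M^{T_0}=0$ by Lemma \ref{lifting}(1) for $L$. Thus every section in $C_\chi$ pulls back to zero, and $I_L$ maps to zero in $B_L$. The map $A/\frakb\to B_L$ is injective by Theorem \ref{comparison}, so $I_L\subseteq\frakb$.
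\end{proof}

\begin{example}
Suppose that $Z$ is smooth and that its only nonzero weights on $H^1(\Gamma,\frakg)$ are among $\pm\chi$, with $\chi|_{T_0}\ne0$. This is the case when $L$ is a Levi subgroup of a maximal parabolic with abelian unipotent radical, the characteristic is good, and $Z=Z(L_k)$ is smooth. By Proposition \ref{ext}, the ideal $I_L$ is generated by the products of a generator of weight $\chi$ with a generator of weight $-\chi$. Hence
$$\dim_kI_L/\frakm I_L\ \le\ \dim_kH^1(\Gamma,\frakg)_\chi\cdot\dim_kH^1(\Gamma,\frakg)_{-\chi}.$$
As in \cite[\S1]{BC}, a lower bound for the number of generators of the reducibility ideal thus produces extensions.
\end{example}

\end{document}
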